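\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Optimal hypocoercive estimates with Schur complements}
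\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the Schur complement approach to hypocoercivity of Bernard, Fathi, Levitt and Stoltz. By splitting the generator according to parity in the momenta, we replace their resolvent bound by a variational formula, find its optimal constants, and show that the semigroup is a compression of a damped wave equation. For Langevin dynamics with $\nabla^2V\geq m\,\Id$, and no upper bound on the Hessian, we deduce that the $L^2$ decay rate is at least the Gaussian one, for every friction~$\gamma$ and in every dimension. When $\gamma\geq 2\sqrt m$, the Gaussian maximizes the norm of the semigroup at all times. We compute the largest possible norm of the resolvent for every~$\gamma$. We also find the optimal rate and resolvent bound for the linear Boltzmann equation, where the Gaussian is not always the worst case.
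\end{abstract}

\section{Introduction}

Kinetic equations dissipate only in the momentum variable, and reach equilibrium because transport spreads this dissipation to the positions. Hypocoercive methods now capture the order of magnitude of the convergence rate, but lose numerical factors. For reversible diffusions, in contrast, the Bakry--\'Emery criterion is exact: among potentials with Hessian at least $m\,\Id$, the quadratic one is the slowest. We prove the kinetic counterpart of this statement. It follows from a sharp form of the main theorem of Bernard, Fathi, Levitt and Stoltz~\cite{BFLS}.

\paragraph{Two model dynamics.}
Let $V\in C^\infty(\R^d)$ be such that $\rme^{-V}$ is integrable, and set $H(q,p)=V(q)+|p|^2/2$. The mass and the temperature are normalized to one. We denote by $\mu$ the probability measure proportional to $\rme^{-H}\,dq\,dp$, by $\nu$ its marginal in~$q$, and by $\Pi_0$ the average in~$p$. Given $\gamma>0$, we consider $\cL=\cA+\cS$ with
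\begin{equation}\label{eq:models}
\cA=p\cdot\nabla_q-\nabla V\cdot\nabla_p,\qquad
\cS=\gamma(\Delta_p-p\cdot\nabla_p)\quad\text{or}\quad \cS=\gamma(\Pi_0-1).
\end{equation}
The first choice is Langevin dynamics. The second is the linear Boltzmann equation, or randomized Hybrid Monte Carlo~\cite{BRSS}. Operator norms are taken on the functions of~$L^2(\mu)$ with mean zero.

\paragraph{A review of quantitative results.}
Assume that $\nu$ has spectral gap at least~$m$ and that $\nabla^2V\geq-K\,\Id$. The following is known for Langevin dynamics.
\begin{itemize}
\item The abstract resolvent estimate of~\cite[Theorem~1]{BFLS}, recalled in Section~\ref{sec:lower}, leads to $\|\cL^{-1}\|\leq 2\gamma/m+(11+8K/m)/\gamma$.
\item Cao, Lu and Wang~\cite{CLW} obtained a decay rate of order $m\gamma/(\gamma+\sqrt m+\sqrt K)^2$ from the space-time Poincar\'e inequalities of~\cite{AAMN}; see~\cite{LW} for the linear Boltzmann equation. Eberle and L\"orler showed that the order $\sqrt m$ cannot be beaten~\cite{EL24}, and related relaxation times to singular value gaps~\cite{EL26}.
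\item Fan, Li and Lu~\cite{FLL} recovered this rate with explicit constants by the method of~\cite{DMS}. The best rate we know of is that of Ye, Wang and Zhang~\cite{YWZ}, who work on manifolds:
\begin{equation}\label{eq:YWZ}
\frac{m\gamma}{\gamma^2+2\sqrt{(\sqrt5-1)/2}\,\gamma\sqrt m+(3+\sqrt5)m/2+K}.
\end{equation}
For $K=0$ and the best friction, these two works give about $0.085\sqrt m$ and $0.208\sqrt m$. It is also shown in~\cite{YWZ} that the relaxation time is comparable to the largest asymptotic variance plus~$1/\gamma$.
\item Exact results are available for quadratic potentials~\cite{ASS}. For strongly convex potentials, coupling~\cite{DRD} and $H^1$ methods~\cite{AT} give accurate rates, but require an upper bound on the Hessian or a condition on third derivatives.
\end{itemize}

\paragraph{Motivations and main results.}
Our aim is to find the best possible bounds. In the abstract setting, we show that the norm of the resolvent and the decay rate are both determined by one variational quantity (Theorems~\ref{thm:res} and~\ref{thm:sg}). This requires neither macroscopic coercivity nor the boundedness assumptions of~\cite{BFLS}. Under those assumptions, we obtain the optimal form of their theorem (Corollary~\ref{cor:abstract}).

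For Langevin dynamics with $\nabla^2V\geq m\,\Id$, Theorem~\ref{thm:Lang} gives, for every $\gamma$ and~$d$,
\[
\sup_V\|\cL^{-1}\|=\max\left(\frac{3}{2\gamma},\frac{\gamma+\sqrt{\gamma^2+4m}}{2m}\right),
\qquad
\inf_V\ \lim_{t\to\infty}\frac{-\log\|\rme^{t\cL}\|}{t}=\frac{\gamma-\sqrt{(\gamma^2-4m)_+}}{2}.
\]
At the best friction $\gamma=2\sqrt m$, it states that
\[
\|\rme^{t\cL}\|\leq\left(\sqrt m\,t+\sqrt{1+mt^2}\right)\rme^{-\sqrt m\,t},
\]
with equality at all times for $V=m|q|^2/2$. Without strong convexity, we improve on~\eqref{eq:YWZ} for all values of the parameters. For convex potentials we reach $\sqrt{m/3}\approx0.577\sqrt m$, and the optimal rate when $\gamma^2\leq4m/3$ (Theorem~\ref{thm:general}).

\paragraph{Damped oscillators and Schur complements.}
The model case is the matrix
\[
D_b=\begin{pmatrix}0&-b\\ b&-s\end{pmatrix},\qquad b\in\R,\quad s=2c>0.
\]
Since $(D_b+c)^2=c^2-b^2$, its exponential is explicit. The matrix $\operatorname{diag}(1,-1)\,\rme^{t(D_b+c)}$ is symmetric with determinant~$-1$, and computing its trace gives
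\begin{equation}\label{eq:osc}
\|\rme^{tD_b}\|=\rme^{-ct}\left(\xi+\sqrt{1+\xi^2}\right),\qquad
\xi=c\left|\frac{\sinh\big(t\sqrt{c^2-b^2}\big)}{\sqrt{c^2-b^2}}\right|,
\end{equation}
with $\xi=ct$ if $|b|=c$. A number $-\lambda\in(-c,0]$ is an eigenvalue exactly when the Schur complement $b^2/(s-\lambda)$ equals~$\lambda$. We show that kinetic generators are superpositions of such matrices, provided the blocks are the even and odd functions of~$p$. This differs from~\cite{BFLS}, where the blocks are the kernel of~$\cS$ and its orthogonal complement.

Several ingredients are not new. H\'erau, Hitrik and Sj\"ostrand~\cite{HHS} used momentum reversal to prove that small eigenvalues are real, and Sun~\cite{Sun} used it to bound the resolvent near the imaginary axis. The localization of the non-real spectrum and Schur-type variational principles are classical for block operators and second-order systems~\cite{DES,Tretter,JLT}. The test function and the use of Bochner's formula in Section~\ref{sec:app} are those of~\cite{DMS,CLW,BFLS}. To our knowledge, the representation of the semigroup in Proposition~\ref{prop:dil} and the optimal bounds are new.

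\paragraph{Outline of the work.}
Section~\ref{sec:abs} contains the abstract results. Section~\ref{sec:app} applies them to the two dynamics~\eqref{eq:models}.

\paragraph{Extensions and open questions.}
Two points are not settled for Langevin dynamics.
\begin{enumerate}[(i)]
\item For strongly convex potentials and $\gamma^2<4m$, we do not know whether $\|\rme^{t\cL}\|$ is maximized at each time by a quadratic potential. Our rate is optimal, but we prove that the prefactor is optimal only when $\gamma^2\geq3m$.
\item For merely convex potentials and $\gamma^2>4m/3$, we do not determine the optimal rate, although our bound is asymptotically exact as $\gamma\to\infty$.
\end{enumerate}

\section{Abstract resolvent and semigroup estimates}\label{sec:abs}

\subsection{Schur decomposition according to parity}

Let $\cH$ be a complex Hilbert space, with a scalar product linear in its first argument, and let $\sC$ be a dense subspace. Let $\cS\leq0$ be self-adjoint with $\sC\subset\Dom(\cS)$, and let $\cA:\sC\to\cH$ be antisymmetric. An operator is called invertible when it has a bounded inverse.

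\begin{assumption}\label{ass:gen}
The closure $\cL$ of $\cA+\cS$, defined on $\sC$, generates a strongly continuous contraction semigroup.
\end{assumption}

\begin{assumption}\label{ass:rev}
There are a self-adjoint involution $\cR\neq-1$ and $s>0$ such that
\[
\cR\sC\subset\sC,\qquad \cR\cS\cR=\cS,\qquad \cR\cA\cR=-\cA,\qquad -\cS\geq s\,\frac{1-\cR}{2}.
\]
\end{assumption}

We denote by $\Pi_e=(1+\cR)/2$ and $\Pi_o=(1-\cR)/2$ the projectors onto the even and odd subspaces $\cH_e$ and $\cH_o$. We write $f_e=\Pi_ef$, $f_o=\Pi_of$, $\sC_e=\Pi_e\sC$, and $T_{ij}=\Pi_iT\Pi_j$ for the blocks of an operator~$T$.

Assumption~\ref{ass:rev} gives $\cR\cL\cR\subset\cL^*$. Both operators generate semigroups, so they are equal. Hence $\cR\cL$ is self-adjoint with core $\sC$, and
\begin{equation}\label{eq:two}
\forall u\in\Dom(\cL),\qquad \Im\langle\cL u,\cR u\rangle=0,\qquad \Re\langle\cL u,u\rangle\leq-s\|u_o\|^2.
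\end{equation}

For $\lambda<s$, the restriction $\Lambda$ of $-\cS-\lambda$ to $\cH_o$ satisfies $\Lambda\geq s-\lambda>0$. Since $\cA$ exchanges parities, eliminating the odd component leads to the Schur form and its lower bound:
\begin{equation}\label{eq:sigma}
\cE_\lambda(f)=\langle-\cS f,f\rangle+\|\Lambda^{-1/2}\cA f\|^2,\qquad
\sigma(\lambda)=\inf\big\{\cE_\lambda(f)\ \big|\ f\in\sC_e,\ \|f\|=1\big\}.
\end{equation}
By the spectral theorem for $\cS$,
\begin{equation}\label{eq:mono}
\forall\lambda'\leq\lambda<s,\qquad \frac{s-\lambda}{s-\lambda'}\,\sigma(\lambda)\leq\sigma(\lambda')\leq\sigma(\lambda).
\end{equation}
In particular $\sigma$ is continuous and nondecreasing, and it is either identically zero or everywhere positive.

\begin{lemma}\label{lem:schur}
Let $\lambda<s$. The operator $M_{\alpha,\lambda}=-\cL-\alpha\Pi_e-\lambda\Pi_o$ is invertible for all $\alpha<\sigma(\lambda)$. It is not invertible for $\alpha=\sigma(\lambda)$.
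\end{lemma}

\begin{proof}
Suppose that $\delta=\sigma(\lambda)-\alpha>0$. Write $M=M_{\alpha,\lambda}$, and let $Q$ be the sesquilinear form associated with $\cE_\lambda-\alpha\|\cdot\|^2$. For $h\in\sC_e$,
\begin{equation}\label{eq:Q}
\|h\|^2\leq\frac{Q(h,h)}{\delta},\qquad \|\Lambda^{-1/2}\cA h\|^2\leq\Big(1+\frac{|\alpha|}{\delta}\Big)Q(h,h).
\end{equation}
For $f\in\sC$ and $\phi=Mf$, we have $\phi_e=(-\cS-\alpha)f_e-\cA f_o$ and $\phi_o=\Lambda f_o-\cA f_e$. Therefore
\begin{equation}\label{eq:elim}
f_o=\Lambda^{-1}(\phi_o+\cA f_e),\qquad
Q(f_e,h)=\langle\phi_e,h\rangle-\langle\Lambda^{-1/2}\phi_o,\Lambda^{-1/2}\cA h\rangle .
\end{equation}
Taking $h=f_e$ and using~\eqref{eq:Q}, we obtain $Q(f_e,f_e)^{1/2}+\|f\|\leq C\|\phi\|$ with $C$ independent of~$f$. The self-adjoint operator $\cR M$ is thus bounded below in norm on a core, so $M$ is invertible.

Next, fix $h\in\sC_e$ of norm one and choose $f^n\in\sC$ with $Mf^n\to h$. Then $f^n\to M^{-1}h$, and $\Lambda^{-1/2}\cA f^n_e$ stays bounded. By~\eqref{eq:elim}, $Q(f_e^n,h)\to1$ and $Q(f_e^n,f_e^n)\to\langle h,M^{-1}h\rangle$. The Cauchy--Schwarz inequality for $Q$ gives $1\leq Q(h,h)\|M^{-1}\|$. Minimizing over $h$ yields $\|M^{-1}\|\geq1/\delta$. This bound diverges as $\alpha\uparrow\sigma(\lambda)$, which proves the second claim.
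\end{proof}

\begin{theorem}\label{thm:res}
Under Assumptions~\ref{ass:gen} and~\ref{ass:rev}, $\cL$ is invertible if and only if $\sigma(0)>0$. In this case the equation $\sigma(-\tau)=\tau$ has a unique solution $\tau>0$, and
\[
\frac1\tau\leq\|\cL^{-1}\|\leq\max\left(\frac1\tau,\frac1s\right).
\]
In particular, $\|\cL^{-1}\|\leq1/x$ whenever $0<x\leq s$ and $\sigma(-x)\geq x$.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:schur} with $\alpha=\lambda=0$. The function $x\mapsto\sigma(-x)-x$ is continuous, strictly decreasing, and tends to $-\infty$, which gives~$\tau$. Since $-\cR\cL-x=\cR M_{x,-x}$, Lemma~\ref{lem:schur} shows that the spectrum of the self-adjoint operator $-\cR\cL$ contains $\tau$ and does not meet $(-s,\tau)$. Finally, $\|\cL^{-1}\|=\|(\cR\cL)^{-1}\|$.
\end{proof}

\subsection{From the resolvent to the semigroup}

We keep the notation $c=s/2$. For $0<\lambda\leq c$, let $\Phi_\lambda(t)=\|\rme^{tD_b}\|$ with $b=\sqrt{\lambda(s-\lambda)}$. Since $\sqrt{c^2-b^2}=c-\lambda$, formula~\eqref{eq:osc} implies
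\begin{equation}\label{eq:Phi}
\Phi_\lambda(t)\leq\min\left(1+st,\frac{s}{s-2\lambda}\right)\rme^{-\lambda t}.
\end{equation}

\begin{theorem}\label{thm:sg}
Suppose that Assumptions~\ref{ass:gen} and~\ref{ass:rev} hold, and set $\lambda_\star=\max\{\lambda\in[0,c]\,|\,\sigma(\lambda)\geq\lambda\}$.
\begin{enumerate}[(i)]
\item The spectrum of $\cL$ in $\{\Re z>-c\}$ is real. If $\lambda_\star<c$, it contains $-\lambda_\star$.
\item If $0<\lambda\leq\lambda_\star$, then $\|\rme^{t\cL}\|\leq\Phi_\lambda(t)$ for all $t\geq0$.
\item If $\sigma(c)>c$ and $Y\geq\max\big(4,\frac{\sigma(c)}{\sigma(c)-c}\big)$, then $\|\rme^{t\cL}\|\leq\big(\sqrt Y+\sqrt{Y-1}\big)\rme^{-ct}$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

Thus $\lambda_\star$ is the exact decay rate whenever $\lambda_\star<c$. By monotonicity of $\sigma$, we have $\lambda_\star\geq\min(\tau,c)$, so exponential decay is equivalent to the invertibility of~$\cL$. Integrating~\eqref{eq:Phi} in time also gives resolvent bounds to the left of the imaginary axis, an extension proposed in~\cite{BFLS}: if $\lambda_\star>0$ and $\Re z>-\lambda_\star$,
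\[
\|(z-\cL)^{-1}\|\leq\frac{1}{\Re z+\lambda_\star}+\frac{s}{(\Re z+\lambda_\star)^2}.
\]

The proof rests on the following representation. For a self-adjoint operator $B$ on a Hilbert space $\cK$, we define $\rme^{tD_B}$ on $\cK\oplus\cK$ by functional calculus. It is the semigroup of a wave equation with constant damping~$s$.

\begin{prop}\label{prop:dil}
Under Assumptions~\ref{ass:gen} and~\ref{ass:rev}, there exist a Hilbert space $\cK$, an isometry $J:\cH\to\cK$ and a self-adjoint operator $B$ on $\cK$ such that
\[
\forall t\geq0,\qquad \rme^{t\cL}=\cJ^*\rme^{tD_B}\cJ,\qquad\text{where }\ \cJ f=(Jf_e,Jf_o).
\]
\end{prop}

We use the theorem of Nevanlinna and Naimark (see~\cite[Chapter~VI and Appendix~I]{AG}) in the following form. Let $G$ be holomorphic on $\{\Im w>0\}$, with values in the bounded operators on~$\cH$. If $\Im\langle G(w)\psi,\psi\rangle\geq0$ for all $\psi$, and $-\ri yG(\ri y)\to1$ weakly as $y\to+\infty$, then $G(w)=J^*(B-w)^{-1}J$ for some isometry $J$ and some self-adjoint operator~$B$.

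\begin{proof}[Proof of Proposition~\ref{prop:dil}]
\emph{Step 1: the non-real spectrum.} Let $u\in\Dom(\cL)$ and $h=(z-c-\cL)u$. By~\eqref{eq:two},
\begin{equation}\label{eq:hu}
\begin{aligned}
\Im\langle h,\cR u\rangle&=\Im z\,\big(\|u_e\|^2-\|u_o\|^2\big),\\
\Re\langle h,u\rangle&\geq(\Re z-c)\|u_e\|^2+(\Re z+c)\|u_o\|^2.
\end{aligned}
\end{equation}
If $\Re z>0$ and $\Im z\neq0$, it follows that $\Re z\,\|u\|\leq(1+c/|\Im z|)\|h\|$. The same estimate holds for the adjoint $\cR(\bar z-c-\cL)\cR$. Hence
\[
F(z)=(z-c-\cL)^{-1}
\]
exists for such $z$. It also exists for real $z>c$. Whenever $z$ is real and $F(z)$ exists, $F(z)^*=\cR F(z)\cR$, which means that
\begin{equation}\label{eq:Fsym}
F_{ee}^*=F_{ee},\qquad F_{oo}^*=F_{oo},\qquad F_{oe}^*=-F_{eo}.
\end{equation}

\emph{Step 2: a Nevanlinna function.} For $\Im w>0$, set $z=\sqrt{c^2-w^2}$ with $\Re z>0$, and $\eta=w/(z+c)$. The number $z$ is either non-real or larger than~$c$. Moreover,
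\begin{equation}\label{eq:eta}
\eta(z+c)=w,\qquad z-c=-w\eta .
\end{equation}
These relations give $|\eta|^2=|z-c|/|z+c|<1$ and $\eta+1/\eta=2c/w$, so that $\Im\eta>0$. Define the holomorphic function
\[
G(w)=(\Pi_e+\eta^{-1}\Pi_o)\,F(z)\,(\eta\Pi_e-\Pi_o)=\begin{pmatrix}\eta F_{ee}&-F_{eo}\\ F_{oe}&-\eta^{-1}F_{oo}\end{pmatrix}.
\]
Given $\psi\in\cH$, let $h=\eta\psi_e-\psi_o$ and $u=F(z)h$, so that $G(w)\psi=u_e+\eta^{-1}u_o$. Then
\[
|\eta|^2\langle\psi,G(w)\psi\rangle=\bar\eta\langle h,u_e\rangle-\eta\langle h,u_o\rangle=(\Re\eta)\langle h,\cR u\rangle-\ri(\Im\eta)\langle h,u\rangle.
\]
We take imaginary parts, and use first~\eqref{eq:hu} and then~\eqref{eq:eta}:
\[
\begin{aligned}
|\eta|^2\Im\langle\psi,G(w)\psi\rangle&\leq\Im\big(\bar\eta(z-c)\big)\|u_e\|^2-\Im\big(\eta(z+c)\big)\|u_o\|^2\\
&=-\Im w\,\big(|\eta|^2\|u_e\|^2+\|u_o\|^2\big)\leq0.
\end{aligned}
\]
Therefore $\Im\langle G(w)\psi,\psi\rangle\geq0$. For $w=\ri y$ with $y\to+\infty$, we have $\eta\to\ri$, $z/y\to1$, and $zF(z)\to1$ strongly. Hence $-\ri yG(\ri y)\to1$, and so $G(w)=J^*(B-w)^{-1}J$.

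\emph{Step 3: identification.} Take $w=\ri y$ with $y>0$, so that $z=\sqrt{c^2+y^2}$, $\eta=\ri y/(z+c)$ and $-\eta^{-1}=\ri y/(z-c)$. By~\eqref{eq:Fsym}, the diagonal part of $G(\ri y)$ is skew-adjoint and its off-diagonal part is self-adjoint. They are therefore equal to $\ri yJ^*(B^2+y^2)^{-1}J$ and $J^*B(B^2+y^2)^{-1}J$ respectively. Reading off the four blocks, we find
\begin{equation}\label{eq:Frep}
F(z)=\cJ^*\,\frac{1}{B^2-c^2+z^2}\begin{pmatrix}z+c&-B\\ B&z-c\end{pmatrix}\cJ=\cJ^*(z-c-D_B)^{-1}\cJ
\end{equation}
for all $z>c$. The claim follows from the uniqueness of Laplace transforms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
(i) The first claim is Step~1 above. If $\lambda_\star<c$, then $\sigma(\lambda_\star)=\lambda_\star$ by continuity, and Lemma~\ref{lem:schur} applies.

(ii) For $0\leq\lambda'<\lambda_\star$, inequality~\eqref{eq:mono} gives $\sigma(\lambda')\geq\lambda_\star(s-\lambda_\star)/(s-\lambda')>\lambda'$. By Lemma~\ref{lem:schur}, $F(z)$ exists for $z\in(c-\lambda,c]$.

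Let $b_0=\sqrt{\lambda(s-\lambda)}\leq c$, and let $P$ be the spectral measure of~$B$. For real $w$ with $0<|w|<b_0$, we have $z\in(c-\lambda,c)$, and $\eta$ is real and nonzero. So $G$ extends continuously to these points, with self-adjoint values by~\eqref{eq:Fsym}. The Stieltjes inversion formula gives $P(\{0<|b|<b_0\})J=0$. Moreover, $G_{ee}(\ri y)=\eta F_{ee}(z)$ stays bounded as $y\to0$, so $P(\{0\})J\Pi_e=0$. Consequently the measure
\[
\pi_f=\|P(\cdot)Jf_e\|^2+\|P(\cdot)Jf_o\|^2,
\]
which has mass $\|f\|^2$, is carried by $\{0\}\cup\{|b|\geq b_0\}$, and only $f_o$ contributes to its atom at~$0$. On odd vectors, $\rme^{tD_0}$ acts as multiplication by $\rme^{-st}$. Proposition~\ref{prop:dil} and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:CS}
|\langle\rme^{t\cL}f,f'\rangle|^2\leq\int\varphi\,d\pi_f\int\varphi\,d\pi_{f'}
\end{equation}
for any Borel function $\varphi$ such that $\varphi(0)\geq\rme^{-st}$ and $\varphi(b)\geq\|\rme^{tD_b}\|$ for $|b|\geq b_0$. The quantity $\xi$ in~\eqref{eq:osc} decreases with $|b|$ on $[0,c]$, and is at most $ct$ for $|b|\geq c$. We may therefore take for $\varphi$ the constant $\Phi_\lambda(t)$.

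(iii) We use the above with $\lambda=b_0=c$. Let $\delta_0=\sigma(c)-c$. Then $F(0)=M_{c,c}^{-1}$ exists. For $0<\delta<\delta_0$, inequality~\eqref{eq:mono} gives $\sigma(c-\delta)\geq c\,\sigma(c)/(c+\delta)>c$. By Lemma~\ref{lem:schur}, both $M_{c,c}-\delta\Pi_e$ and $M_{c,c}+\delta\Pi_o$ are invertible. Hence so are $1-\delta F_{ee}(0)$ and $1+\delta F_{oo}(0)$. These blocks are self-adjoint, so
\[
F_{ee}(0)\leq\frac1{\delta_0},\qquad -F_{oo}(0)\leq\frac1{\delta_0}.
\]
In view of the support of $\pi_f$, the diagonal blocks of~\eqref{eq:Frep} extend analytically to $\{\Re z>0\}\setminus\{c\}$. Let $z\downarrow0$ and use monotone convergence on $\{|b|\geq c\}$. With $\varrho(b)=b^2/(b^2-c^2)$, and $\varrho(\pm c)=+\infty$, we obtain
\[
\int\varrho\,d\pi_f=\|f\|^2+c\langle F_{ee}(0)f_e,f_e\rangle-c\langle F_{oo}(0)f_o,f_o\rangle\leq\Big(1+\frac{c}{\delta_0}\Big)\|f\|^2\leq Y\|f\|^2.
\]
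For $|b|>c$, we have $\xi\leq\sqrt{\varrho-1}$ in~\eqref{eq:osc}. Hence
\[
\rme^{ct}\|\rme^{tD_b}\|\leq\sqrt\varrho+\sqrt{\varrho-1}\leq\frac{\varrho+Y}{2\sqrt Y}+\frac{\varrho+Y-2}{2\sqrt{Y-1}}.
\]
At $b=0$ the right-hand side is at least~$1$, because $Y\geq4$. Multiplied by $\rme^{-ct}$, it is thus an admissible function $\varphi$ in~\eqref{eq:CS}. Its integral against $\pi_f$ is at most $(\sqrt Y+\sqrt{Y-1})\|f\|^2$, which concludes the proof.
\end{proof}

\subsection{Lower bounds on the Schur complement}\label{sec:lower}

Let $\Pi_0$ be the orthogonal projector onto a closed subspace $\cH_0\subset\cH_e\cap\ker\cS$, and let $s_+>0$ be such that $-\cS\geq s_+(\Pi_e-\Pi_0)$. We call \emph{test pair} for $\phi\in\cH_0$ a pair $(g,r)$ with $g\in\cH_o\cap\Dom((-\cS)^{1/2})$ and $r\perp\cH_0$, such that
\[
\forall f\in\sC,\qquad\langle\cA f,g\rangle=\langle f,\phi-r\rangle .
\]
This is the weak form of $\cA g=r-\phi$.

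\begin{lemma}\label{lem:test}
Let $\lambda<s$ and $0<\alpha<s_+$. Suppose that every $\phi$ in a dense subset of $\cH_0$ has a test pair such that
\begin{equation}\label{eq:test}
\|\Lambda^{1/2}g\|^2+\frac{\|r\|^2}{s_+-\alpha}\leq\frac{\|\phi\|^2}{\alpha}.
\end{equation}
Then $\sigma(\lambda)\geq\alpha$.
\end{lemma}

\begin{proof}
Let $f\in\sC_e$, $f_0=\Pi_0f$ and $f_+=f-f_0$. Since $\langle f_0,\phi\rangle=\langle\cA f,g\rangle+\langle f_+,r\rangle$, the Cauchy--Schwarz inequality gives
\[
\alpha|\langle f_0,\phi\rangle|^2\leq\left(\|\Lambda^{-1/2}\cA f\|^2+(s_+-\alpha)\|f_+\|^2\right)\|\phi\|^2\leq\left(\cE_\lambda(f)-\alpha\|f_+\|^2\right)\|\phi\|^2.
\]
Letting $\phi\to f_0$ yields $\alpha\|f\|^2\leq\cE_\lambda(f)$. If $f_0=0$, this inequality follows directly from $\alpha<s_+$.
\end{proof}

\begin{assumption}\label{ass:macro}
One can take $s_+=s$. There exist $a,\kappa>0$ and $s_1\geq s$ such that every $\phi$ in a dense subset of $\cH_0$ has a test pair with
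\[
a\|g\|\leq\|\phi\|,\qquad\|(-\cS)^{1/2}g\|^2\leq s_1\|g\|^2,\qquad\|r\|\leq\kappa\|\phi\|.
\]
\end{assumption}

This follows from the assumptions of~\cite{BFLS}. In their notation, take $g=\cA_{+0}(\cA_{+0}^*\cA_{+0})^{-1}\phi$, and $r=\Pi_+\cA g$, which is the even part of $\cL_{21}g$. Then $a$ is their macroscopic coercivity constant, $s_1=\|\cS_{11}\|$, and $\kappa$ can be any positive upper bound on $\|\cL_{21}\cA_{10}(\cA_{+0}^*\cA_{+0})^{-1}\|$. For a self-adjoint involution $\cR$, such as momentum reversal, their Theorem~1 reads
\[
\|\cL^{-1}\|\leq\frac{2s_1}{a^2}+\frac{3+2\kappa^2}{s}.
\]
Its optimal form is the following.

\begin{corollary}\label{cor:abstract}
Suppose that Assumptions~\ref{ass:gen} to~\ref{ass:macro} hold, and let $\theta\in(0,s)$ be the solution of
\begin{equation}\label{eq:theta}
\frac1\theta=\frac{s_1+\theta}{a^2}+\frac{\kappa^2}{s-\theta}.
\end{equation}
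Then $\lambda_\star\geq\min(\theta,s/2)$ and
\[
\|\cL^{-1}\|\leq\frac1\theta\leq\frac{s_1}{a^2}+\frac{1+\kappa^2}{s}.
\]
The bound $1/\theta$ is attained for all values of $(s,s_1,a,\kappa)$. None of the three coefficients equal to~$1$ in the last expression can be lowered.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:test} gives $\sigma(-\theta)\geq\theta$. This implies the bound on $\lambda_\star$, and $\|\cL^{-1}\|\leq1/\theta$ by Theorem~\ref{thm:res}. For the explicit bound, multiply~\eqref{eq:theta} by $1-\theta/s$ and use $(s_1+\theta)(s-\theta)\leq s_1s$. Consider finally, on $\mathbb C^3$,
\[
\cL=\begin{pmatrix}0&-a&0\\ a&-s_1&-a\kappa\\ 0&a\kappa&-s\end{pmatrix},\qquad\cR=\operatorname{diag}(1,-1,1),\qquad\Pi_0=\operatorname{diag}(1,0,0).
\]
The assumptions hold, and~\eqref{eq:theta} says that $\theta$ is an eigenvalue of $-\cR\cL$. So $\|\cL^{-1}\|=1/\theta$. The last claim follows since $1/\theta\geq s_1/a^2$, while $1/\theta\to(1+\kappa^2)/s$ as $a\to\infty$.
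\end{proof}

\section{Applications}\label{sec:app}

We return to~\eqref{eq:models}. Here $\cH$ is the space of functions of $L^2(\mu)$ with mean zero, $\cH_0$ is the subspace of functions of~$q$, and
\[
\sC=\Big\{\varphi-\int\varphi\,d\mu\ \Big|\ \varphi\in C_c^\infty(\R^{2d})\Big\},\qquad(\cR f)(q,p)=f(q,-p).
\]

\subsection{Langevin dynamics}

\subsubsection{General estimates}

For every smooth $V$, the closure of $\cL$ on $C_c^\infty(\R^{2d})$ is maximally dissipative in $L^2(\mu)$, by~\cite[Proposition~5.5]{HN}. As before $\cL=(\cR\cL\cR)^*$, so the domain consists of all $f\in L^2(\mu)$ with $\cL f\in L^2(\mu)$ in the sense of distributions. In particular $\cL\mathbf 1=\cL^*\mathbf 1=0$, and Assumption~\ref{ass:gen} holds on~$\cH$. Hermite polynomials of degree $n$ in~$p$ have parity $(-1)^n$, and $-\cS$ acts on them as $n\gamma$. Hence Assumption~\ref{ass:rev} holds, with
\[
s=\gamma,\qquad s_+=2\gamma.
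\]
Theorems~\ref{thm:res} and~\ref{thm:sg} therefore apply to every smooth potential with $\rme^{-V}\in L^1$. Exponential decay holds if and only if $\sigma(0)>0$, and~\eqref{eq:sigma} shows that this condition does not depend on~$\gamma$. Explicit bounds follow from the next assumption.

\begin{assumption}\label{ass:V}
There exist $m>0$ and a real number $\rho\leq m$ such that $\nabla^2V\geq\rho\,\Id$, and $m\Var_\nu(u)\leq\|\nabla u\|^2$ for all $u\in C_c^\infty(\R^d)$.
\end{assumption}

\begin{prop}\label{prop:key}
Suppose that Assumption~\ref{ass:V} holds, and let $\lambda<\gamma$. Then $\sigma(\lambda)\geq\alpha$ for every $\alpha\in(0,s_+/3]$ such that
\begin{equation}\label{eq:key}
\alpha(\gamma-\lambda)+\frac{2\alpha(m-\rho)}{s_+-\alpha}\leq m.
\end{equation}
\end{prop}

\begin{proof}
For $u\in C_c^\infty(\R^d)\setminus\{0\}$, set
\[
\phi=-\Delta u+\nabla V\cdot\nabla u,\qquad g=p\cdot\nabla u,\qquad r=\sum_{i,j=1}^d(p_ip_j-\delta_{ij})\,\partial_{ij}^2u.
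\]
The operator $-\Delta+\nabla V\cdot\nabla$ is essentially self-adjoint on $C_c^\infty(\R^d)$, see~\cite[Section~3.2]{BGL}, and it is at least $m$ on~$\cH_0$. Hence these functions $\phi$ are dense in $\cH_0$, and $x=\|\nabla u\|^2/\|\phi\|^2$ belongs to $(0,1/m]$.

Since $\cA g=r-\phi$ and $\Pi_0r=0$, the pair $(g,r)$ is a test pair. Moreover $\cS g=-\gamma g$, so $\|\Lambda^{1/2}g\|^2=(\gamma-\lambda)x\|\phi\|^2$. Gaussian moments and Bochner's formula give
\[
\|r\|^2=2\|\nabla^2u\|^2=2\|\phi\|^2-2\int\overline{\nabla u}\cdot\nabla^2V\,\nabla u\,d\nu\leq2(1-\rho x)\|\phi\|^2.
\]
Condition~\eqref{eq:test} therefore holds as soon as
\[
\alpha(\gamma-\lambda)x+\frac{2\alpha(1-\rho x)}{s_+-\alpha}\leq1.
\]
The left-hand side is affine in $x$, so it suffices to check the endpoints. At $x=0$ the inequality reads $\alpha\leq s_+/3$, and at $x=1/m$ it is~\eqref{eq:key}.
\end{proof}

\begin{theorem}\label{thm:general}
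Suppose that Assumption~\ref{ass:V} holds with $\rho=-K\leq0$. Then the generator of Langevin dynamics satisfies
\[
\|\cL^{-1}\|\leq\frac{\gamma^2+2m+K}{m\gamma}.
\]
Moreover, $\|\rme^{t\cL}\|\leq\Phi_\lambda(t)$ for every $\lambda\in(0,\gamma/2]$ such that
\begin{equation}\label{eq:cubic}
\lambda(\gamma-\lambda)+\frac{2\lambda(m+K)}{2\gamma-\lambda}\leq m.
\end{equation}
One can always take $\lambda=m\gamma/(\gamma^2+2m+K)$. If $V$ is convex and $\gamma^2\leq4m/3$, one can take $\lambda=\gamma/2$.
\end{theorem}

The first explicit rate is larger than~\eqref{eq:YWZ} for all $m,K,\gamma$. The second one is optimal, as the quadratic potential considered below shows.

\begin{proof}
The decay estimate follows from Proposition~\ref{prop:key} with $\alpha=\lambda$ and Theorem~\ref{thm:sg}(ii). For $K=0$ and $\lambda=\gamma/2$, condition~\eqref{eq:cubic} reads $\gamma^2\leq4m/3$. Now set $N=\gamma^2+2m+K$ and $x=m\gamma/N\leq\gamma/2$. Since $2/(2N-m)\leq(N+m)/N^2$,
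\[
\frac1m\left(x(\gamma+x)+\frac{2x(m+K)}{2\gamma-x}\right)=\frac{\gamma^2(N+m)}{N^2}+\frac{2(m+K)}{2N-m}\leq\frac{(N-m)(N+m)}{N^2}\leq1.
\]
So $\lambda=x$ satisfies~\eqref{eq:cubic}, and $\sigma(-x)\geq x$ by Proposition~\ref{prop:key}. Theorem~\ref{thm:res} gives the resolvent bound.
\end{proof}

\begin{remark}
No bound in terms of $m$ and $\gamma$ alone is possible. Let $d=1$ and $V_n(q)=q^2/2+n\psi(\rme^nq)$, where $\psi$ is smooth, even, supported in $[-1,1]$, and $0\leq\psi\leq\psi(0)=1$. The quantity $\sup_{x>0}\int_x^\infty\rme^{-V_n}\int_0^x\rme^{V_n}$ is bounded in~$n$. By Muckenhoupt's criterion~\cite[Section~4.5]{BGL}, the Poincar\'e inequality holds with $m$ independent of~$n$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[-1/2,\infty)$. Then $f_n=\operatorname{sign}(q)\chi(H-n)$ belongs to $\sC_e$ and $\cA f_n=0$. By dominated convergence, $\|f_n\|\to1$ and $\|\nabla_pf_n\|\to0$. Hence $\sigma(0)\to0$, and $\|\cL^{-1}\|\to\infty$ by Theorem~\ref{thm:res}.
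\end{remark}

\subsubsection{Optimal bounds for strongly convex potentials}

Let $\mathcal V_m$ be the set of smooth potentials on $\R^d$ with $\nabla^2V\geq m\,\Id$, where $m>0$. We write
\[
\lambda_{\rm G}=\frac{\gamma-\sqrt{(\gamma^2-4m)_+}}{2},\qquad\tau_{\rm G}=\frac{\sqrt{\gamma^2+4m}-\gamma}{2}.
\]
For $s=\gamma$, these are the decay rate and the smallest singular value of $D_{\sqrt m}$.

\begin{theorem}\label{thm:Lang}
Let $d\geq1$ and $\gamma>0$. The generator of Langevin dynamics has the following properties.
\begin{enumerate}[(i)]
\item $\displaystyle\sup_{V\in\mathcal V_m}\|\cL^{-1}\|=\max\left(\frac{3}{2\gamma},\frac1{\tau_{\rm G}}\right)$.
\item If $\gamma^2\geq4m$, then $\displaystyle\max_{V\in\mathcal V_m}\|\rme^{t\cL}\|=\|\rme^{tD_{\sqrt m}}\|=\Phi_{\lambda_{\rm G}}(t)$ for all $t\geq0$.
\item If $\gamma^2<4m$, then for all $V\in\mathcal V_m$ and $t\geq0$,
\[
\|\rme^{t\cL}\|\leq\max\left(2+\sqrt3,\sqrt{\frac{2\sqrt m+\gamma}{2\sqrt m-\gamma}}\right)\rme^{-\gamma t/2}.
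\]
The rate $\gamma/2$ is optimal. The prefactor is optimal when $\gamma^2\geq3m$.
\end{enumerate}
\end{theorem}

The upper bounds and their optimality both come from the next lemma.

\begin{lemma}\label{lem:exact}
For all $V\in\mathcal V_m$ and $\lambda<\gamma$,
\begin{equation}\label{eq:exact}
\sigma(\lambda)\geq\min\left(\frac{s_+}{3},\frac{m}{\gamma-\lambda}\right).
\end{equation}
For $V=m|q|^2/2$, the operator $\cL$ acts as $D_{\sqrt m}$ on an invariant plane. There is also a sequence $V_n\in\mathcal V_m$ along which $\limsup_n\sup_{\lambda<\gamma}\sigma(\lambda)\leq s_+/3$.
\end{lemma}

\begin{proof}
By the Bakry--\'Emery criterion~\cite[Section~4.8]{BGL}, Assumption~\ref{ass:V} holds with $\rho=m$. So~\eqref{eq:exact} is Proposition~\ref{prop:key}. For the quadratic potential, the plane is spanned by the orthonormal functions $\sqrt m\,q_1$ and~$p_1$.

For the last claim we use the energy as a test function. Let $\chi\in C_c^\infty(\R)$ equal $1$ near~$0$. After subtracting their means, the functions $H\chi(H/k)$ belong to $\sC_e$ and are annihilated by~$\cA$. As $k\to\infty$, they converge to $H$ in $L^2(\mu)$, together with their gradients in~$p$. The function $H-\Pi_0H=(|p|^2-d)/2$ has squared norm $d/2$, and is an eigenfunction of $-\cS$ with eigenvalue~$s_+$. Therefore
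\[
\forall\lambda<\gamma,\qquad\sigma(\lambda)\leq s_+\,\frac{d/2}{d/2+\Var_\nu(V)}.
\]
Take $V_n(q)=m|q|^2/2+\sqrt{n^{-2}+n^2|q|^2}$ and change variables to $y=nq$. By dominated convergence, $\Var_\nu(V_n)$ tends to the variance of $|y|$ under the probability density proportional to $\rme^{-|y|}$. This is the variance of a Gamma law of shape~$d$, which equals~$d$.
\end{proof}

The potentials $V_n$ approximate an extremal case of the known inequality $\Var_\nu(V)\leq d$ for log-concave measures, see~\cite{FMW}. This explains the factor~$3$.

\begin{proof}[Proof of Theorem~\ref{thm:Lang}]
(i) Let $x=\min(2\gamma/3,\tau_{\rm G})$. Since $x(\gamma+x)\leq m$, inequality~\eqref{eq:exact} gives $\sigma(-x)\geq x$. So $\|\cL^{-1}\|\leq1/x$ by Theorem~\ref{thm:res}. Conversely, $\|\cL^{-1}\|\geq1/\tau_{\rm G}$ for the quadratic potential. Along $V_n$, we have $\|\cL^{-1}\|\geq1/\tau$ with $\tau=\sigma(-\tau)\leq2\gamma/3+o(1)$.

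(ii) Here $\lambda_{\rm G}\leq\gamma/2$ and $\lambda_{\rm G}(\gamma-\lambda_{\rm G})=m$. Hence $\sigma(\lambda_{\rm G})\geq\lambda_{\rm G}$, and Theorem~\ref{thm:sg}(ii) gives the upper bound. The quadratic potential attains it.

(iii) Here $\sigma(\gamma/2)\geq\min(2\gamma/3,2m/\gamma)>\gamma/2$. Theorem~\ref{thm:sg}(iii) applies with $Y=\max\big(4,4m/(4m-\gamma^2)\big)$, which gives the stated prefactor. For the quadratic potential, $\rme^{\gamma t/2}\|\rme^{t\cL}\|\geq\rme^{\gamma t/2}\|\rme^{tD_{\sqrt m}}\|$. By~\eqref{eq:osc}, the right-hand side is periodic in~$t$, with maximum $\sqrt{(2\sqrt m+\gamma)/(2\sqrt m-\gamma)}$. This number is at least $2+\sqrt3$ exactly when $\gamma^2\geq3m$.
\end{proof}

\subsection{Linear Boltzmann equation}

We now take $\cS=\gamma(\Pi_0-1)$, so that $s=s_+=\gamma$. The opposite sign convention for $\cA$, used in~\cite{BFLS}, gives a unitarily equivalent operator. If $\nabla^2V$ is bounded below, conservation of energy gives $|p_t|\leq C(1+|q_t|)$ along each Hamiltonian trajectory, so the flow is complete. It preserves $\mu$ and $C_c^\infty(\R^{2d})$, hence $\cA$ is essentially skew-adjoint on this space. Since $\cS$ is bounded, Assumptions~\ref{ass:gen} and~\ref{ass:rev} hold.

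The proofs of Proposition~\ref{prop:key} and Lemma~\ref{lem:exact} apply without change. Indeed, $\cS$ still acts as $-\gamma$ on functions linear in~$p$, and as $-s_+$ on $|p|^2-d$.

\begin{prop}
Let $d\geq1$, $\gamma>0$ and $\lambda=\min(\gamma/3,\lambda_{\rm G})$. For the linear Boltzmann equation,
\[
\sup_{V\in\mathcal V_m}\|\cL^{-1}\|=\max\left(\frac3\gamma,\frac1{\tau_{\rm G}}\right),\qquad
\sup_{V\in\mathcal V_m}\|\rme^{t\cL}\|\leq\Phi_\lambda(t)\leq3\,\rme^{-\lambda t}.
\]
No rate larger than $\lambda$ holds for all $V\in\mathcal V_m$. If $\gamma^2\geq9m/2$, the bound $\Phi_\lambda(t)$ is attained at all times by $V=m|q|^2/2$.
\end{prop}

\begin{proof}
The first identity is proved as Theorem~\ref{thm:Lang}(i), with $\gamma/3$ in place of $2\gamma/3$. Since $\lambda\leq\gamma/3$ and $\lambda(\gamma-\lambda)\leq m$, inequality~\eqref{eq:exact} gives $\sigma(\lambda)\geq\lambda$. The decay estimate follows from Theorem~\ref{thm:sg}(ii) and~\eqref{eq:Phi}.

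The quadratic potential rules out rates larger than $\lambda_{\rm G}$. It gives equality when $\gamma^2\geq9m/2$, since then $\lambda=\lambda_{\rm G}$ and $\lambda(\gamma-\lambda)=m$. Along $V_n$, we have $\lambda_\star\leq\sigma(\lambda_\star)\leq\gamma/3+o(1)$. For large $n$, the number $-\lambda_\star$ is thus in the spectrum by Theorem~\ref{thm:sg}(i). This rules out rates larger than~$\gamma/3$.
\end{proof}

The best refreshment rate over $\mathcal V_m$ is therefore $\gamma=3\sqrt{m/2}$, for which the worst-case decay rate is exactly $\sqrt{m/2}$. For Langevin dynamics, the corresponding values are $\gamma=2\sqrt m$ and~$\sqrt m$.

\begin{thebibliography}{99}\small

\bibitem{AG} N.~I. Akhiezer and I.~M. Glazman, \emph{Theory of Linear Operators in Hilbert Space}, Dover, 1993.

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C. Mourrat and M.~Novack, Variational methods for the kinetic Fokker--Planck equation, \emph{Anal. PDE} 17 (2024).

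\bibitem{ASS} A.~Arnold, C.~Schmeiser and B.~Signorello, Propagator norm and sharp decay estimates for Fokker--Planck equations with linear drift, \emph{Commun. Math. Sci.} 20 (2022).

\bibitem{AT} A.~Arnold and G.~Toshpulatov, Exponential stability and hypoelliptic regularization for the kinetic Fokker--Planck equation with confining potential, arXiv:2310.06410.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BFLS} E.~Bernard, M.~Fathi, A.~Levitt and G.~Stoltz, Hypocoercivity with Schur complements, \emph{Ann. H. Lebesgue} 5 (2022). Statements are numbered as in the arXiv preprint.

\bibitem{BRSS} N.~Bou-Rabee and J.~M. Sanz-Serna, Randomized Hamiltonian Monte Carlo, \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{CLW} Y.~Cao, J.~Lu and L.~Wang, On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics, \emph{Arch. Ration. Mech. Anal.} 247 (2023).

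\bibitem{DRD} A.~Dalalyan and L.~Riou-Durand, On sampling from a log-concave density using kinetic Langevin diffusions, \emph{Bernoulli} 26 (2020).

\bibitem{DES} J.~Dolbeault, M.~J. Esteban and E.~S\'er\'e, On the eigenvalues of operators with gaps. Application to Dirac operators, \emph{J. Funct. Anal.} 174 (2000).

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{EL24} A.~Eberle and F.~L\"orler, Non-reversible lifts of reversible diffusion processes and relaxation times, arXiv:2402.05041.

\bibitem{EL26} A.~Eberle and F.~L\"orler, Relaxation times of non-reversible Markov processes, arXiv:2607.10801.

\bibitem{FLL} Z.~Fan, B.~Li and J.~Lu, Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method, arXiv:2604.10068.

\bibitem{FMW} M.~Fradelizi, M.~Madiman and L.~Wang, Optimal concentration of information content for log-concave densities, in \emph{High Dimensional Probability VII}, Birkh\"auser, 2016.

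\bibitem{HN} B.~Helffer and F.~Nier, \emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}, Lecture Notes in Math. 1862, Springer, 2005.

\bibitem{HHS} F.~H\'erau, M.~Hitrik and J.~Sj\"ostrand, Tunnel effect and symmetries for Kramers--Fokker--Planck type operators, \emph{J. Inst. Math. Jussieu} 10 (2011).

\bibitem{JLT} B.~Jacob, M.~Langer and C.~Trunk, Variational principles for self-adjoint operator functions arising from second-order systems, arXiv:1410.7083.

\bibitem{LW} J.~Lu and L.~Wang, On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms, \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem{Sun} L.~Sun, Optimal long-time derivative estimates for underdamped Langevin dynamics, arXiv:2611.25961.

\bibitem{Tretter} C.~Tretter, \emph{Spectral Theory of Block Operator Matrices and Applications}, Imperial College Press, 2008.

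\bibitem{YWZ} X.~Ye, Y.~Wang and Z.~Zhang, Asymptotic variance and quantitative central limit theorem for underdamped Langevin dynamics on Riemannian manifolds, arXiv:2611.40263.

\end{thebibliography}

\end{document}
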